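\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nak}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ud}{\underline{d}}
\newcommand{\uf}{\underline{f}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uS}{\underline{S}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\Cartan}{\mathbf{C}}
\newcommand{\target}{\mathtt{in}}
\newcommand{\source}{\mathtt{out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

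\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Quiver Brill--Noether loci]{Quiver Brill--Noether loci for arbitrary modules and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez, Gorsky and Simental proved that, for the standard stability condition, the Brill--Noether loci of the vertex modules in a Nakajima quiver variety are irreducible and Cohen--Macaulay of expected dimension. We show that these loci have the singularities of products of generic determinantal varieties, and so are normal with rational singularities. We extend this to all deformation parameters and all generic stability conditions, and determine exactly which modules may replace the vertex modules. In the standard chamber, we describe the singularities and components of the Brill--Noether loci of arbitrary modules by matrices of linear forms. The main tool is that Hecke correspondences with prescribed kernel are smooth and irreducible in every chamber.
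\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quiver varieties}

Nakajima quiver varieties \cite{Nak} are moduli spaces of framed modules over a preprojective algebra. As on any moduli space, one can fix a test object and ask where the space of maps out of it jumps in dimension. Gonz\'alez, Gorsky and Simental \cite{GGS} studied this question for the one-dimensional vertex modules and one stability condition, and asked for a theory covering other stability conditions \cite[Remark 2.4]{GGS}. In this paper both the test modules and the stability condition vary.

Let $Q$ be a finite quiver, possibly with loops, and let $\Cartan$ be its Cartan matrix. Fix $\lambda\in\C^{Q_0}$. A \emph{module} will mean a finite-dimensional module over the deformed preprojective algebra $\Pi=\Pi^\lambda(Q)$. Fix also $\theta\in\mathbb{R}^{Q_0}$ which is \emph{generic}, meaning that $\theta\cdot\beta\ne0$ for all nonzero $\beta\in\Z_{\ge0}^{Q_0}$. Every GIT chamber contains such a vector. Write $\theta(M)=\theta\cdot\udim M$. We call a module \emph{negative} if $\theta<0$ on all its nonzero submodules, and \emph{positive} if $\theta>0$ on all its nonzero quotients.

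The quiver variety $\nak=\nak^{\lambda,\theta}_Q(\ud;\uf)$ parametrizes stable framed representations with dimension vector $\ud$ and framing vector $\uf$; see Section \ref{sec:qv}. The \emph{standard chamber}, which is the one used in \cite{GGS}, is given by $\theta_v<0$ for all $v$. There every module is negative, and a representation is stable if it is generated by the framing. For a module $M$ we put
\[
\chi(M)=(\udim M)^T(\Cartan\ud-\uf).
\]

\subsection{Brill--Noether theory}

Given negative modules $\uM=(M_1,\dots,M_n)$ and $\uk\in\Z^n_{\ge0}$, let
\[
\BN^{\uk}_{\uM}=\BN^{\uk}_{\uM}(\ud;\uf)=\{D\in\nak\mid \dim\Hom(M_i,D)\ge k_i\text{ for all }i\},
\]
with its determinantal scheme structure. Suppose that $\lambda=0$, that $\theta$ is standard, and that $\uM$ consists of the vertex modules $\C_v$. Then \cite[Theorem 1.3]{GGS} says that a nonempty locus with $k_v\ge\chi(\C_v)$ is irreducible and Cohen--Macaulay of expected dimension. Earlier cases are due to Nakajima \cite[Section 4]{Nak} for a single vertex, and to Nakajima--Yoshioka \cite{NY2} and Bayer--Chen--Jiang \cite{BCJ} for the Jordan quiver.

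In other chambers this statement is false, as we show below. The vertex modules have to be replaced by the following ones.

\begin{definition}
Let $\ub$ be a dimension vector. A nonzero negative module $S$ with $\udim S\le\ub$ is \emph{$\ub$-minimal} if every nonzero map from $S$ to a negative module of dimension vector at most $\ub$ is injective and has negative cokernel. It is \emph{minimal} if it is $\ub$-minimal for all $\ub\ge\udim S$.
\end{definition}

In the standard chamber these are exactly the simple modules. In other chambers, examples come from modules that are stable on a wall (Example \ref{ex:wall}). Our first main result is the following.

\begin{theorem}\label{thm:BN}
Let $\lambda$ be arbitrary, $\theta$ generic and $\ub\ge\ud$. Let $\uS=(S_1,\dots,S_n)$ be pairwise non-isomorphic $\ub$-minimal modules, and let $k_i\ge\max(0,\chi(S_i))$. If $\BN^{\uk}_{\uS}$ is nonempty, then:

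a) It is reduced and irreducible, of codimension $\sum_i k_i(k_i-\chi(S_i))$ in $\nak$.

b) A principal bundle over it maps smoothly to a product of $n$ generic determinantal varieties. In particular, it is normal and Cohen--Macaulay, with rational singularities.

c) Its singular locus is the union of the loci $\BN_{\uS}^{\uk+\delta_i}$ over those $i$ with $k_i>\max(0,\chi(S_i))$. Here $\delta_i$ is the $i$-th coordinate vector.
\end{theorem}

\begin{remark}
Parts (b) and (c) strengthen \cite[Theorem 1.3]{GGS} in its own setting. For the Hilbert scheme of the plane, a local determinantal description is a familiar consequence of the Hilbert--Burch theorem. Markman \cite{Mar} obtained results of the same kind for sections of sheaves on K3 surfaces.
\end{remark}

For general modules the loci can be reducible even in the standard chamber (Example \ref{ex:red}). We show that their singularities and components are nevertheless governed by linear algebra. Theorem \ref{thm:BN} will follow from the semisimple case.

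\begin{theorem}\label{thm:model}
Let $\ub\ge\ud$, and let $M_1,\dots,M_n$ be iterated extensions of $\ub$-minimal modules. (In the standard chamber this allows arbitrary modules.) Then there are injective modules $I^0,I^1$ over a finite-dimensional algebra $R$, and a diagram
\[
\nak\xleftarrow{\ \pi\ }\widetilde\nak\xrightarrow{\ \Phi\ }V=\Hom_R(I^0,I^1),
\]
with the following properties.

a) The map $\pi$ is a principal bundle for the connected group $G=\Aut I^0\times\Aut I^1$. The map $\Phi$ is $G$-equivariant and smooth, and its nonempty fibers are irreducible.

b) There are matrices $L_i$ of linear forms on $V$ such that $\pi^{-1}(\BN^{\uk}_{\uM})=\Phi^{-1}(V^{\uk})$ as schemes for all $\uk$, where $V^{\uk}=\{\dim\ker L_i\ge k_i\text{ for all }i\}$.

c) This equality gives a bijection, preserving codimension, between the irreducible components of $\BN^{\uk}_{\uM}$ and those components of $V^{\uk}$ that meet the open set $\Phi(\widetilde\nak)$.
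\end{theorem}

There is also a statement about strata that needs no hypothesis on the chamber or on the module. For a two-sided ideal $J\subseteq\Pi$, let $D[J]$ be the largest unframed submodule of $D$ annihilated by $J$.

\begin{theorem}\label{thm:strata}
For every $\lambda$, generic $\theta$, two-sided ideal $J$ and module $Z$, the set
\[
\{D\in\nak\mid D[J]\cong Z\text{ and }D/D[J]\text{ is stable}\}
\]
is either empty or a smooth irreducible locally closed subvariety of codimension $\dim\End(Z)-\chi(Z)$. The second condition is automatic if $\theta$ is standard or if $J=0$.
\end{theorem}

The strata considered in \cite{GGS} are those for which $J$ is generated by the arrows. Finally, the minimality assumption in Theorem \ref{thm:BN} cannot be weakened if the conclusions are to hold for all $\ud$ and $\uf$.

\begin{theorem}\label{thm:sharp}
a) A nonzero negative module $S$ is minimal if and only if, for all $\ud,\uf,k$, the scheme $\BN^k_S\setminus\BN^{k+1}_S$ is empty or smooth of pure codimension $k(k-\chi(S))$.

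b) Let $\lambda=0$ and $\theta_v<0$. Then $\C_v$ is minimal if and only if there is no positive root $\beta$ of $Q$ such that $\beta+\delta_v$ is a root and $\theta\cdot\beta>0>\theta\cdot(\beta+\delta_v)$.

c) For suitable $Q$ and generic $\theta$, there is a locus $\BN^k_{\C_v}$ with $k\ge\chi(\C_v)$ that is reducible, is not Cohen--Macaulay, and has dimension larger than expected.
\end{theorem}

\subsection{Correspondences with prescribed kernel}

All our irreducibility statements come from one source. For a module $Z$, define
\[
\CH(Z)=\{(D,\iota)\mid D\in\nak,\ \iota:Z\hookrightarrow D,\ D/\iota(Z)\text{ is stable}\}.
\]

\begin{theorem}\label{thm:hecke}
For every $\lambda$, generic $\theta$ and module $Z$, the space $\CH(Z)$ is either empty or smooth and irreducible of dimension $\dim\nak+\chi(Z)$.
\end{theorem}

For $\lambda=0$, the split parabolic quiver varieties of \cite{GGS} parametrize chains of surjections $D^{(0)}\twoheadrightarrow\cdots\twoheadrightarrow D^{(\ell)}$ of stable framed representations of given dimension vectors, such that all arrows vanish on the kernel of the composition. This definition makes sense in any chamber, and we obtain an extension of \cite[Theorem 1.5]{GGS}.

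\begin{corollary}\label{cor:parabolic}
For every generic $\theta$, the nonempty split parabolic quiver varieties are smooth and connected.
\end{corollary}

\begin{remark}
Irreducibility is proved in \cite{BCJ,GGS} by an induction through Grassmannian bundles. We use instead Mukai's Chern class argument for connectedness, as presented in \cite[Section 4]{KLS}. That argument needs a projective space of objects, and we build one from the compactification of McGerty and Nevins \cite{MN}. The section that we use extends the one in \cite{Nak,MN} so as to record the map $\iota$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:framed} fixes notation and proves a Petri-type lemma. In Section \ref{sec:hecke} we prove Theorem \ref{thm:hecke} and deduce Theorem \ref{thm:strata} and Corollary \ref{cor:parabolic}. Section \ref{sec:BN} contains the proofs of Theorems \ref{thm:model} and \ref{thm:BN}, followed by examples. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

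\subsection{Remaining questions}

For the loci of Theorem \ref{thm:BN}, Proposition \ref{prop:nonempty} reduces nonemptiness to that of a quiver variety. For general modules we do not determine the image of $\Phi$. Also, Theorem \ref{thm:sharp}(a) concerns smoothness of the strata. We do not classify the chambers in which the vertex loci are merely irreducible and Cohen--Macaulay of expected dimension.

\section{Framed representations}\label{sec:framed}

\subsection{Quiver varieties}\label{sec:qv}

The material of this subsection is standard; see \cite{CB,Gin,King}. Let $Q_\infty$ be the quiver obtained from $Q$ by adding a vertex $\infty$ and $f_v$ arrows $\infty\to v$ for each $v$. Let $H$ be the set of arrows of its double. Write $\bar h$ for the arrow opposite to $h$, and put $\epsilon(h)=1$ on the arrows of $Q_\infty$ and $\epsilon(h)=-1$ on the others. Set $\lambda_\infty=-\lambda\cdot\ud$.

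A \emph{representation} is a finite-dimensional representation $X=(X_v,x_h)$ of the double of $Q_\infty$ such that
\[
\sum_{\target(h)=v}\epsilon(h)x_hx_{\bar h}=\lambda_v\qquad(v\in Q_0\cup\{\infty\}).
\]
Modules are the representations with $X_\infty=0$. Taking traces shows that they satisfy $\lambda\cdot\udim X=0$. We call $X$ \emph{framed} if $\dim X_\infty=1$. In that case the arrows at $\infty$ amount to maps $i_v:\C^{f_v}\to X_v$ and $j_v:X_v\to\C^{f_v}$. The words \emph{submodule} and \emph{quotient module} always refer to subrepresentations and quotients that vanish at $\infty$.

A framed representation is \emph{stable} if all its submodules are negative and all its quotient modules are positive. This is an open condition in families. Put $\alpha=\ud+\delta_\infty$, and let $(\ ,\ )$ be the Cartan form of $Q_\infty$. The stable representations of dimension vector $\alpha$ have a fine moduli space $\nak$, with universal family $\CD$ normalized by $\CD_\infty=\mathcal O$. If nonempty, $\nak$ is smooth of pure dimension $2-(\alpha,\alpha)$.

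We will use the following facts without comment. Negative modules are closed under submodules and extensions. A module that is both negative and positive is zero. A module that is not negative has a nonzero positive submodule, namely any submodule of least dimension with $\theta>0$. Dually, a module that is not positive has a nonzero negative quotient.

For representations $X=(X_v,x_h)$ and $Y=(Y_v,y_h)$, let $C(X,Y)$ be the complex
\begin{equation}\label{eq:complex}
\bigoplus_v\Hom(X_v,Y_v)\xrightarrow{\partial^0}\bigoplus_{h\in H}\Hom(X_{\source(h)},Y_{\target(h)})\xrightarrow{\partial^1}\bigoplus_v\Hom(X_v,Y_v)
\end{equation}
in degrees $0,1,2$, where
\[
(\partial^0\phi)_h=y_h\phi-\phi x_h,\qquad(\partial^1\psi)_v=\sum_{\target(h)=v}\epsilon(h)(y_h\psi_{\bar h}+\psi_hx_{\bar h}).
\]
It is an exact functor of each variable. Its cohomology is
\[
H^0(X,Y)=\Hom(X,Y),\quad H^1(X,Y)=\Ext^1(X,Y),\quad H^2(X,Y)=\Hom(Y,X)^*,
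\]
where the last identification uses the trace pairing. Its Euler characteristic is $(\udim X,\udim Y)$, which equals $\chi(X)$ when $X$ is a module and $Y\in\nak$. We have $T_D\nak=H^1(D,D)$.

\subsection{The Petri map}

\begin{lemma}\label{lem:hom}
Let $D,D'$ be stable framed representations and $N$ a negative module. Then $\Hom(D,N)=0$, so that $H^2(N,D)=0$. Moreover, a map $D\to D'$ that vanishes at $\infty$ is zero.
\end{lemma}

\begin{proof}
In both cases the image of the map is a negative module. It is also a quotient module of $D$, hence positive.
\end{proof}

Let $M$ be negative. By Lemma \ref{lem:hom}, the map $\partial^1$ in $C(M,\CD)$ is surjective. Thus $\partial^0$ gives a map of vector bundles on $\nak$,
\[
\partial_M:\ \CE^0(M):=C^0(M,\CD)\longrightarrow\CE^1(M):=\ker\partial^1,
\]
with $\rk\CE^0(M)-\rk\CE^1(M)=\chi(M)$. Its kernel at $D$ is $\Hom(M,D)$ and its cokernel is $H^1(M,D)$. The scheme $\BN^{\uk}_{\uM}$ is defined by the minors of size $\rk\CE^0(M_i)-k_i+1$ of the maps $\partial_{M_i}$.

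A tangent vector at $D$ is represented by a first order deformation $x_h+\varepsilon\xi_h$, which changes $\partial^0\phi$ by $\varepsilon\xi\phi$. Hence the derivative of $\partial_M$ at $D$, viewed as a map from the kernel to the cokernel, is
\begin{equation}\label{eq:petri}
H^1(D,D)\to\Hom\big(\Hom(M,D),H^1(M,D)\big),\qquad\xi\mapsto(\phi\mapsto\phi^*\xi).
\end{equation}

\begin{lemma}\label{lem:petri}
Let $D\in\nak$ and let $\iota:Z\hookrightarrow D$ be a submodule. Then $\iota^*:H^1(D,D)\to H^1(Z,D)$ is surjective if and only if $\dim\Hom(D,D/Z)=1$. This holds whenever $D/Z$ is stable.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
H^1(D,D)\to H^1(Z,D)\to H^2(D/Z,D)\to H^2(D,D).
\]
Its last map is dual to the injection $\C=\End(D)\to\Hom(D,D/Z)$. This proves the first claim, and the second follows from Lemma \ref{lem:hom}.
\end{proof}

\section{Correspondences with prescribed kernel}\label{sec:hecke}

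\subsection{Smoothness and dimension}

We may assume that $Z$ is negative, since otherwise $\CH(Z)$ is empty. On the total space of $\CE^0(Z)$, the pullback of $\CE^1(Z)$ has the section $(D,\iota)\mapsto\partial_Z\iota$. We regard $\CH(Z)$ as an open subscheme of its zero scheme.

\begin{lemma}\label{lem:smooth}
If nonempty, $\CH(Z)$ is smooth of pure dimension $\rho:=\dim\nak+\chi(Z)$.
\end{lemma}

\begin{proof}
At $(D,\iota)\in\CH(Z)$, the derivative of the section along the fiber is $\partial_Z$, with cokernel $H^1(Z,D)$. By \eqref{eq:petri}, the induced map from $T_D\nak$ to this cokernel is $\iota^*$. It is surjective by Lemma \ref{lem:petri}, so the section is transverse to zero.
\end{proof}

\subsection{A compactification}

We recall the construction of \cite{MN} in a form that allows any $\lambda$. A \emph{triple} $W$ consists of spaces $W^0,W^1,W^2$ graded by $Q_0\cup\{\infty\}$, with maps
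\[
u:W^m_v\to W^{m+1}_v,\qquad w_h:W^m_{\source(h)}\to W^{m+1}_{\target(h)}\qquad(m=0,1)
\]
that satisfy, as maps $W^0\to W^2$,
\[
uw_h=w_hu,\qquad\sum_{\target(h)=v}\epsilon(h)w_hw_{\bar h}=\lambda_vu^2|_{W^0_v}.
\]
Triples are the modules over a finite-dimensional algebra. A representation $X$ gives a triple $X^\#$, with all three spaces equal to $X$, with $u=1$ and with $w_h=x_h$.

Put $\theta_\infty=-\theta\cdot\ud$. Then $\theta$ does not vanish on any dimension vector strictly between $0$ and $\alpha$. A representation of dimension vector $\alpha$ is stable exactly when $\theta<0$ on its proper nonzero subrepresentations. Choose $c>\max_{0\le\beta\le\alpha}|\theta\cdot\beta|$, and for a triple $U$ set
\[
\Theta_0(U)=\theta(U^1)+c(\dim U^0-\dim U^2).
\]
Suppose that $\udim X\le\alpha$. A subtriple $U\subseteq X^\#$ satisfies $U^0\subseteq U^1\subseteq U^2$. According to whether $U^0\neq U^2$ or $U^0=U^2$, we find that
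\begin{equation}\label{eq:dichotomy}
\Theta_0(U)<0,\quad\text{or}\quad U=Y^\#\text{ for a subrepresentation }Y\subseteq X.
\end{equation}
In the second case $\Theta_0(U)=\theta(Y)$.

The vector $\boldsymbol\alpha=(\alpha,\alpha,\alpha)$ is indivisible. We can therefore perturb $\Theta_0$ to a rational linear form $\Theta$ with $\Theta(\boldsymbol\alpha)=0$ and the following property: on dimension vectors strictly between $0$ and $\boldsymbol\alpha$, it is nonzero, and it has the sign of $\Theta_0$ wherever $\Theta_0\ne0$. Call a triple of dimension vector $\boldsymbol\alpha$ \emph{stable} if $\Theta<0$ on its proper nonzero subtriples. A nonzero map between stable triples is an isomorphism.

By \cite[Sections 4 and 5]{King}, stable triples have a projective fine moduli scheme $\overline\nak$. We normalize its universal family $\CW$ by $\CW^0_\infty=\mathcal O$. A family of triples in which $u$ is invertible has the form $X^\#$. By \eqref{eq:dichotomy}, $X^\#$ is stable if and only if $X$ is. So $\nak$ is the open subscheme of $\overline\nak$ on which $u$ is invertible.

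For a representation $X$ and a triple $W$, define $C(X,W)$ as in \eqref{eq:complex}, with $W^m$ in place of $Y$ in degree $m$, and with
\[
(\partial^0\phi)_h=w_h\phi-u\phi x_h,\qquad(\partial^1\psi)_v=\sum_{\target(h)=v}\epsilon(h)(w_h\psi_{\bar h}+u\psi_hx_{\bar h}).
\]
The relations give $\partial^1\partial^0=0$. We have $\partial^0\phi=0$ if and only if $(\phi,u\phi,u^2\phi)$ is a map of triples $X^\#\to W$. A graded map $\gamma:W^2\to X$ is orthogonal to the image of $\partial^1$ under the trace pairing if and only if $\gamma w_h=x_h\gamma u$ for all $h$. This says that $(\gamma u^2,\gamma u,\gamma)$ is a map of triples $W\to X^\#$.

Let $C_\circ(X,W)$ be the complex obtained from $C(X,W)$ by deleting the summands $v=\infty$ in degrees $0$ and $2$.

\begin{lemma}\label{lem:bundle}
Let $p=(D,\iota)\in\CH(Z)$ and $\widehat D=D/\iota(Z)$. For every $W\in\overline\nak$, the complex $C_\circ(\widehat D,W)$ has no cohomology in degrees $0$ and $2$. Hence $\CV_p:=H^1C_\circ(\widehat D,\CW)$ is a vector bundle on $\overline\nak$. It has rank $\rho$, and its class in $K^0(\overline\nak)$ does not depend on $p$.
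\end{lemma}

\begin{proof}
An element of $H^0$ is a map $\widehat D^\#\to W$ that vanishes at $\infty$. Its composition with the surjection $D^\#\to\widehat D^\#$ is a non-invertible map of stable triples, so it is zero.

An element of $(H^2)^*$ is a map $W\to\widehat D^\#$ that vanishes at $\infty$. Suppose that its image $U$ is nonzero. If $U=Y^\#$, then $Y$ is a submodule of the stable representation $\widehat D$, so $\theta(Y)<0$. By \eqref{eq:dichotomy} we get $\Theta_0(U)<0$ in all cases, and hence $\Theta(U)<0$. This is impossible for a quotient of the stable triple $W$.

The rank of $\CV_p$ is therefore $2-(\alpha-\udim Z,\alpha)=\rho$. Its class is determined by the three terms of the complex, and these depend only on $\udim\widehat D$.
\end{proof}

\subsection{Irreducibility}

Consider the bundle of lines in $\mathcal O\oplus C^0(Z,\CW)$ over $\overline\nak$. Inside it, let
\[
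P=\{(W,[t:\phi])\mid\partial^0\phi=0\},
\]
with its reduced structure. Then $P$ is projective, and $(D,\iota)\mapsto(D^\#,[1:\iota])$ identifies $\CH(Z)$ with an open subset of $P$. We do not need this subset to be dense.

\begin{lemma}\label{lem:section}
For each $p\in\CH(Z)$, the bundle $\CV_p\otimes\mathcal O(1)$ on $P$ has a section whose only zero is $p$.
\end{lemma}

\begin{proof}
Write $p=(D,\iota)$, and choose a splitting $D=Z\oplus\widehat D$ of graded vector spaces. Let $(W,[t:\phi])\in P$. Define $\tilde\phi\in C^0(D,W)$ to be $\phi$ on $Z$, multiplication by $t$ from $D_\infty=\C$ to $W^0_\infty=\C$, and zero on $\widehat D_v$ for $v\ne\infty$.

The restriction of $\partial^0\tilde\phi$ to $Z$ is $\partial^0\phi=0$. So $\partial^0\tilde\phi$ is a cocycle in the subcomplex $C(\widehat D,W)\subseteq C(D,W)$. Its class in $H^1C_\circ(\widehat D,W)$ is linear in $(t,\phi)$ and algebraic in $W$. It therefore defines a section of $\CV_p\otimes\mathcal O(1)$.

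This section vanishes at $(W,[t:\phi])$ if and only if $\partial^0(\tilde\phi-\psi)=0$ for some $\psi\in C^0_\circ(\widehat D,W)$. Equivalently, $(t,\phi)$ extends to a map of triples $D^\#\to W$. Such a map is nonzero, hence an isomorphism. Since $\End(D^\#)=\C$, this happens exactly at the point $(D^\#,[1:\iota])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
By Lemma \ref{lem:smooth}, only irreducibility remains. Let $Y\subseteq P$ be the closure of an irreducible component of $\CH(Z)$. It is a projective variety of dimension $\rho$. By Lemma \ref{lem:bundle}, the number
\[
\int_Yc_\rho(\CV_p\otimes\mathcal O(1))
\]
is the same for all $p\in\CH(Z)$.

If $p\notin Y$, the section of Lemma \ref{lem:section} has no zeros on $Y$, so this number is $0$. If $p\in Y$, the section vanishes at exactly one point of $Y$, so the number is positive by \cite[Proposition 14.1]{Ful}. The second case occurs for some $p$. It therefore occurs for all $p$, which means that $\CH(Z)\subseteq Y$.
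\end{proof}

\subsection{First consequences}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
We may assume that $JZ=0$. Let $\tilde J$ be the kernel of the surjection from the path algebra of the double of $Q_\infty$ onto $\Pi/J$. Then $D[J]$ is the common kernel of the elements of $\tilde J$. By noetherianity, finitely many elements suffice for all $D\in\nak$ at once. So $\udim D[J]$ is upper semicontinuous. On the reduced locally closed set where it equals $\udim Z$, the spaces $D[J]$ form a subbundle of $\CD$.

Isomorphism classes of modules are orbits, hence locally closed, and stability is open. Thus the set $X$ in the statement is locally closed. Give $X$ its reduced structure. The isomorphisms $Z\to D[J]$ form a principal $\Aut(Z)$-bundle over $X$, whose total space is a reduced locally closed subscheme of $\CE^0(Z)$. It has the same points as the open subset of $\CH(Z)$ given by $\dim D[J]\le\dim Z$, so the two coincide. Now apply Theorem \ref{thm:hecke}.

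For the last sentence, the quotient modules of $D/D[J]$ are quotient modules of $D$, hence positive. If $\theta$ is standard, all its submodules are negative. If $J=0$, it has no nonzero submodules.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:parabolic}]
Let $K\subseteq D^{(0)}$ be the kernel of the composition. It is isomorphic to a fixed module $Z=\bigoplus_v\C_v^{\oplus k_v}$. For $\ell=1$, the bundle of graded frames of $K$ over the split parabolic variety is $\CH(Z)$, so the claim follows from Theorem \ref{thm:hecke}. For general $\ell$, the variety is open in a bundle of graded partial flags in $K$ over the variety with $\ell=1$.
\end{proof}

\section{Brill--Noether loci}\label{sec:BN}

\subsection{Minimal modules}

Fix $\ub\ge\ud$. Let $\CS$ be the full subcategory of modules that have a filtration with $\ub$-minimal subquotients. All its objects are negative.

\begin{lemma}\label{lem:minimal}
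a) The category $\CS$ is closed under kernels and cokernels. Its simple objects are the $\ub$-minimal modules, and their endomorphisms are scalars.

b) Let $M\in\CS$, and let $N$ be negative with $\udim N\le\ub$. For any map $\phi:M\to N$, the kernel lies in $\CS$ and the cokernel is negative.

c) Let $M\in\CS$ and $D\in\nak$. For any map $\phi:M\to D$, the kernel lies in $\CS$ and the cokernel is stable.
\end{lemma}

\begin{proof}
a) A nonzero map $S\to S'$ of $\ub$-minimal modules is injective, with negative cokernel $N$. The projection $S'\to N$ is not injective, so it is zero. Hence the map $S\to S'$ is an isomorphism. The claim now follows from Ringel's simplification theorem \cite[Section 1.2]{Rin}: the iterated extensions of pairwise Hom-orthogonal modules with scalar endomorphisms form an exact abelian subcategory, whose simple objects are those modules.

b) We use induction on $\dim M$. Choose a $\ub$-minimal submodule $S\subseteq M$ with $M/S\in\CS$. If $\phi(S)=0$, apply the induction hypothesis to $M/S\to N$. Otherwise $\phi$ is injective on $S$ and $N/\phi(S)$ is negative. We then apply it to $M/S\to N/\phi(S)$, which has the same kernel and cokernel as $\phi$.

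c) Apply (b) with $N=D[0]$, the largest submodule of $D$. Every submodule of $D/\phi(M)$ lies in $N/\phi(M)$, so is negative. Every quotient module of $D/\phi(M)$ is a quotient module of $D$, so is positive.
\end{proof}

\subsection{The classifying map}

Let $M_1,\dots,M_n\in\CS$ and $M=\bigoplus M_i$. Let $\CR\subseteq\CS$ consist of the subquotients, taken in $\CS$, of finite sums of copies of $M$. In a linear abelian category with finite-dimensional Hom spaces and objects of finite length, such a subcategory is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra $R$ \cite[2.14--2.17]{Del}. In the standard chamber one can take $R=\Pi/\operatorname{Ann}(M)$.

For $v\in Q_0$, the exact functor $N\mapsto N_v^*$ on $\CR$ is therefore represented by an injective object $E_v\in\CR$. Put $E_\infty=0$. By Yoneda's lemma, each $D\in\nak$ gives a complex in $\CR$,
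\begin{equation}\label{eq:inj}
\bigoplus_vE_v\otimes D_v\longrightarrow\bigoplus_{h\in H}E_{\source(h)}\otimes D_{\target(h)}\longrightarrow\bigoplus_vE_v\otimes D_v,
\end{equation}
from which $C(N,D)$ is obtained by applying $\Hom(N,-)$, for all $N\in\CR$. The differentials are built from the arrows of $D$ and fixed maps between the $E_v$. So \eqref{eq:inj} is a complex of bundles of $R$-modules on $\nak$.

Take $N$ to be the last term of \eqref{eq:inj}. Since $H^2(N,D)=0$, the second differential is a split surjection. Its kernel is thus injective, and by the Krull--Schmidt theorem its isomorphism class $I^1$ does not depend on $D$. These kernels form a Zariski locally trivial family. Indeed, near a given point we can trivialize $\CD$ and decompose the middle term so that the differential is $(a,a')$ with $a'$ invertible. The kernel is then the graph of $-(a')^{-1}a$.

Let $I^0=\bigoplus_vE_v^{\oplus d_v}$. Let $\widetilde\nak$ parametrize points $D\in\nak$ together with isomorphisms of the first term of \eqref{eq:inj} with $I^0$, and of the kernel of the second differential with $I^1$. Then $\pi:\widetilde\nak\to\nak$ is a principal bundle for $G=\Aut I^0\times\Aut I^1$. The first differential gives a $G$-equivariant map
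\[
\Phi:\widetilde\nak\to V=\Hom(I^0,I^1).
\]
For $\phi\in V$ and $N\in\CR$, let $L_N(\phi):\Hom(N,I^0)\to\Hom(N,I^1)$ be composition with $\phi$. It is linear in $\phi$, and by construction
\begin{equation}\label{eq:pullback}
\pi^*\partial_N=\Phi^*L_N.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\widetilde D\in\pi^{-1}(D)$ and $Z=\ker\Phi(\widetilde D)$. There is an injection $\iota:Z\to D$ with stable cokernel, through which every map from an object of $\CR$ to $D$ factors.
\end{lemma}

\begin{proof}
By \eqref{eq:pullback}, we have $\Hom(N,Z)\cong\Hom(N,D)$ naturally in $N\in\CR$. This isomorphism is composition with the map $\iota$ corresponding to the identity of $Z$. By Lemma \ref{lem:minimal}(c), the cokernel of $\iota$ is stable and its kernel lies in $\CS$, hence in $\CR$. Taking $N=\ker\iota$ shows that $\ker\iota=0$.
\end{proof}

The next lemma is standard in the theory of presentations; compare \cite{DF}.

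\begin{lemma}\label{lem:orbits}
Let $\phi\in V$ and $Z=\ker\phi$. The orbit $G\phi$ consists of all maps whose kernel is isomorphic to $Z$. Restriction to $Z$ identifies the normal space of the orbit at $\phi$ with $\coker L_Z(\phi)$. Both $G$ and the stabilizer $G_\phi$ are connected.
\end{lemma}

\begin{proof}
The map $\phi$ is the direct sum of a minimal injective copresentation of $Z$, an isomorphism $I'\to I'$, and a map $0\to I''$. By the Krull--Schmidt theorem, $I'$ and $I''$ are determined by $Z$, $I^0$ and $I^1$. This gives the first claim.

The tangent space to the orbit is $\End(I^1)\phi+\phi\End(I^0)$. Since $I^1$ is injective, the restriction $V\to\Hom(Z,I^1)$ is surjective with kernel $\End(I^1)\phi$. Since $I^0$ is injective, it maps $\phi\End(I^0)$ onto the image of $L_Z(\phi)$. This gives the second claim. Finally, $G$ and $G_\phi$ are the groups of units of finite-dimensional algebras.
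\end{proof}

We will also use an elementary fact. If $g:X\to Y$ is an open morphism whose nonempty fibers are irreducible, then taking preimages is a bijection from the irreducible components of $Y$ meeting $g(X)$ to the irreducible components of $X$.

\begin{proof}[Proof of Theorem \ref{thm:model}]
a) Let $\widetilde D\in\pi^{-1}(D)$ and $\phi=\Phi(\widetilde D)$, and let $\iota:Z\to D$ be as in Lemma \ref{lem:kernel}. By equivariance, the image of $d\Phi$ contains the tangent space of $G\phi$. So $d\Phi$ induces a map from $T_D\nak$ to the normal space, which is $\coker L_Z(\phi)=H^1(Z,D)$. By \eqref{eq:pullback}, this map is the derivative of $\partial_Z$ evaluated at $\iota$. By \eqref{eq:petri} it equals $\iota^*$, which is surjective by Lemma \ref{lem:petri}. Hence $\Phi$ is smooth.

Now fix $\phi$ in the image of $\Phi$, and let $Z=\ker\phi$. We have $\Phi^{-1}(G\phi)=\pi^{-1}(X)$ for a locally closed subset $X\subseteq\nak$. The function $\dim\ker\Phi$ descends to an upper semicontinuous function on $\nak$. By Lemmas \ref{lem:kernel} and \ref{lem:orbits}, $X$ is the image of the open subset of $\CH(Z)$ on which this function is at most $\dim Z$. So $X$ is irreducible by Theorem \ref{thm:hecke}, and hence so is $\pi^{-1}(X)$. The action map $G\times\Phi^{-1}(\phi)\to\Phi^{-1}(G\phi)$ is a principal bundle for the connected group $G_\phi$. Therefore $\Phi^{-1}(\phi)$ is irreducible.

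b) This follows from \eqref{eq:pullback}, with $L_i=L_{M_i}$.

c) The restrictions of $\pi$ over $\BN^{\uk}_{\uM}$ and of $\Phi$ over $V^{\uk}$ are smooth, hence open, and their nonempty fibers are irreducible. Apply the fact above to both. Smooth pullback preserves codimension.
\end{proof}

\subsection{The semisimple case}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
Apply Theorem \ref{thm:model} with $M_i=S_i$. By Lemma \ref{lem:minimal}(a), the category $\CR$ is semisimple with simple objects $S_i$. Thus
\[
V=\prod_i\Hom\big(\C^{a_i},\C^{a_i-\chi(S_i)}\big),\qquad a_i=\rk\CE^0(S_i),
\]
and $L_i$ is the projection to the $i$-th factor. So $V^{\uk}$ is the product of the generic determinantal schemes $\{\rk L_i\le a_i-k_i\}$.

By \cite[Chapters 1 and 2]{BV} and \cite[Section 6.1]{Wey}, the $i$-th factor is reduced and irreducible of codimension $k_i(k_i-\chi(S_i))$, and it is normal and Cohen--Macaulay with rational singularities. If $k_i=\max(0,\chi(S_i))$, it is the whole space of matrices. Otherwise its singular locus is $\{\rk L_i<a_i-k_i\}$. These local properties pass to products, and they ascend and descend along smooth surjections, as does the singular locus. Irreducibility follows from Theorem \ref{thm:model}(c).
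\end{proof}

The recursion for nonemptiness in \cite[Section 3.3]{GGS} also carries over.

\begin{proposition}\label{prop:nonempty}
Let $\uS$ be as in Theorem \ref{thm:BN} and let $\uk\ne0$. Put
\[
\ud'=\ud-\sum_ik_i\udim S_i,\qquad k_i'=\max\big(0,\ k_i+(\udim S_i)^T(\Cartan\ud'-\uf)\big).
\]
Then $\BN^{\uk}_{\uS}(\ud;\uf)$ is nonempty if and only if $\ud'\ge0$ and $\BN^{\uk'}_{\uS}(\ud';\uf)$ is nonempty.
\end{proposition}

\begin{proof}
Let $Z=\bigoplus S_i^{\oplus k_i}$. A choice of $k_i$ linearly independent maps $S_i\to D$ for each $i$ gives a map $Z\to D$. By Lemma \ref{lem:minimal}, it is injective with stable cokernel. So the first locus is nonempty if and only if there is an extension $0\to Z\to D\to\widehat D\to0$ in which $D$ is stable and $\widehat D\in\nak_Q^{\lambda,\theta}(\ud';\uf)$.

Fix such a $\widehat D$. An extension is given by $k_i$ classes in $\Ext^1(\widehat D,S_i)$ for each $i$, and these are linearly independent if and only if $\Hom(D,S_i)=0$. This condition is necessary for $D$ to be stable. To see that it suffices, note that all submodules of $D$ are negative. So if $D$ is unstable, it has a nonzero negative quotient module $N$. By Lemma \ref{lem:minimal}(b), the cokernel of $Z\to N$ is negative. It is also a quotient module of $\widehat D$, so it is zero. Thus $N$ is a quotient of $Z$ in $\CS$, and $\Hom(D,S_i)\ne0$ for some $i$.

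A stable extension therefore exists if and only if $\dim\Ext^1(\widehat D,S_i)\ge k_i$ for all $i$. It remains to note that
\[
\dim\Ext^1(\widehat D,S_i)=\dim\Hom(S_i,\widehat D)-(\udim S_i)^T(\Cartan\ud'-\uf).\qedhere
\]
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:wall}
Consider the hyperplanes $\beta^\perp$ for $0\ne\beta\le\ub$, and let $\theta_0$ lie in the closure of the chamber of $\theta$. Assume that $\theta\cdot\beta<0$ for all such $\beta$ with $\theta_0\cdot\beta=0$. For instance, $\theta_0$ can be a general point of any wall $\beta^\perp$ of the chamber with $\theta\cdot\beta<0$. Then a module of dimension vector at most $\ub$ is negative if and only if $\theta_0\le0$ on all its submodules.

Let $S$ be a $\theta_0$-stable module with $\udim S\le\ub$, so that $\theta_0(S)=0$ and $\theta_0<0$ on proper nonzero submodules. Let $N$ be negative with $\udim N\le\ub$. The proper nonzero quotients of $S$ have $\theta_0>0$, so any nonzero map $S\to N$ is injective. For $S\subseteq N'\subseteq N$ we have $\theta_0(N'/S)=\theta_0(N')\le0$. Hence $S$ is $\ub$-minimal. Theorem \ref{thm:BN} applies to such modules taken from different walls simultaneously.

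In the language of torsion pairs, minimal modules are a version of the minimal extending modules of \cite{BCZ}.
\end{example}

\begin{example}
Let $Q$ be the Jordan quiver, with $\lambda=0$, $f=1$ and $\theta$ standard. Then $\nak=\mathrm{Hilb}^d(\C^2)$ and $\chi(Z)=-\dim Z$. By Theorem \ref{thm:strata}, for any ideal $J\subseteq\C[x,y]$ and any module $Z$, the set
\[
\{I\in\mathrm{Hilb}^d(\C^2)\mid(I:J)/I\cong Z\}
\]
is empty or smooth and irreducible of codimension $\dim\End(Z)+\dim Z$. For $J=(x^m,y)$ and $Z=\bigoplus_i\C[x]/(x^{\mu_i})$ with $\mu_i\le m$, the codimension is $\sum_j\mu'_j(\mu'_j+1)$, where $\mu'$ is the conjugate partition. The case $m=1$ is the formula $k(k+1)$ of \cite{NY2,BCJ}.
\end{example}

\begin{example}\label{ex:red}
Let $Q=A_2$ and $\ud=\uf=(1,1)$, with $\lambda=0$ and $\theta$ standard. Then $\chi=0$ on all modules. Let $M$ be an indecomposable module of dimension vector $(1,1)$. The map $\partial_M$ is block triangular, so $\det\partial_M=\det\partial_{\C_1}\cdot\det\partial_{\C_2}$. Thus $\BN^1_M$ is the union of the two exceptional curves in the minimal resolution $\nak$ of the $A_2$ singularity.
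\end{example}

\section{Dependence on the stability condition}\label{sec:sharp}

\subsection{Necessity of minimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
If $S$ is minimal, apply Theorem \ref{thm:BN}. Conversely, assume the condition on the strata. At a point $D$ with $\dim\Hom(S,D)=k$, the tangent space of $\BN^k_S$ is the kernel of the map \eqref{eq:petri}, whose target has dimension $k(k-\chi(S))$. So this map is surjective. In particular, for all $\ud$, $\uf$ and $D$,
\begin{equation}\label{eq:onto}
\phi^*:H^1(D,D)\to H^1(S,D)\text{ is surjective for every nonzero }\phi:S\to D.
\end{equation}

We test this on the following representations. Let $N$ be a negative module, $T$ a positive module, and $\uf\ge\udim N+\udim T$. Write $\C^{f_v}=N_v\oplus T_v\oplus F'_v$. Frame the module $N\oplus T$ by letting $i_v$ be the projection onto $N_v$, and letting $j_v$ be zero on $N_v$ and the inclusion on $T_v$. Then $i_vj_v=0$ and $j_vi_v=0$, so we obtain a framed representation $D(N,T)$. Its largest submodule is $N$ and its largest quotient module is $T$, so it is stable.

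Let $\phi:S\to N$ be a nonzero map to a negative module. Suppose first that $Y=\ker\phi\ne0$. Take $D=D(N,0)$, with $\uf$ so large that $\chi(Y)<0$. Then $H^1(Y,D)\ne0$. Since $S/Y$ is negative, $H^2(S/Y,D)=0$, so $H^1(S,D)\to H^1(Y,D)$ is surjective. Its composition with $\phi^*$ is zero, which contradicts \eqref{eq:onto}. Hence $\phi$ is injective.

Suppose next that $N/S$ is not negative. Choose a nonzero positive submodule $T\subseteq N/S$, and take $D=D(N,T)$. The composition $D\twoheadrightarrow T\hookrightarrow D/S$ is nonzero and vanishes at $\infty$. Thus $\dim\Hom(D,D/S)\ge2$, and Lemma \ref{lem:petri} again contradicts \eqref{eq:onto}.
\end{proof}

\subsection{Vertex modules}

From now on $\lambda=0$. Consider stability of modules with respect to the slope $\theta(M)/\dim M$. We need two facts:
\begin{enumerate}
\item[(i)] the dimension vector of a slope-stable module is a positive root;
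\item[(ii)] every positive root is the dimension vector of a slope-semistable module.
\end{enumerate}
Both follow from \cite[Theorem 1.3]{BS}, which extends \cite[Theorem 1.2]{CB}. That theorem says that, for an integral weight $\eta$, the dimension vectors of $\eta$-stable modules form a set $\Sigma_{0,\eta}$ of positive roots orthogonal to $\eta$. By the definition of this set, every positive root orthogonal to $\eta$ is a sum of its elements. For a fixed dimension vector, slope (semi)stability coincides with $\eta$-(semi)stability for a suitable $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Suppose that $\C_v$ is not minimal. Choose a negative module $N\supseteq\C_v$ of least dimension such that $T=N/\C_v$ is not negative. By this choice, all proper submodules of $T$ are negative. Hence $\theta(T)>0$, and $T$ is positive and slope-stable.

We claim that every proper quotient of $N$ is positive. Otherwise $N/U$ is negative for some submodule $0\ne U\subsetneq N$. Since $T$ is positive, $U$ does not contain $\C_v$. By the choice of $N$, the module $N/(U\oplus\C_v)$ is negative. It is also a quotient of $T$, so it is zero. Then $U\cong T$, which contradicts the negativity of $N$. This proves the claim, and so $N$ is slope-stable too. By (i), $\beta=\udim T$ is a root with the stated properties.

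Conversely, suppose that $\C_v$ is minimal. We first show that if $0\to\C_v\to E\to T\to0$ is nonsplit and $T$ is positive, then $E$ is positive. Otherwise $E$ has a nonzero negative quotient $N$. The cokernel of $\C_v\to N$ is negative and is a quotient of $T$, so it is zero. Hence $\C_v\to N$ is an isomorphism, and the sequence splits.

Now assume that a root $\beta$ as in the statement exists. It is not a multiple of $\delta_v$, because $\theta\cdot\beta>0$. By (ii), every positive root $\gamma$ with $\theta\cdot\gamma>0$ is the dimension vector of a positive module. Recall also that $\dim\Ext^1(T,\C_v)\ge-(\udim T,\delta_v)$ for every module $T$.

Suppose that there is a loop at $v$. The support of $\beta+\delta_v$ is connected, so $(\beta+m\delta_v,\delta_v)<0$ for all $m\ge0$. Successive nonsplit extensions give positive modules of dimension vector $\beta+m\delta_v$ for every $m$. This is impossible, since $\theta_v<0$.

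Suppose that there is no loop at $v$. All roots in $\beta+\Z\delta_v$ are positive; let $\gamma$ be the lowest. The reflection $s_v$ reverses their order, so the highest is $s_v\gamma=\gamma+m\delta_v$, where $m=-(\gamma,\delta_v)$. Hence $\theta\cdot\gamma>0>\theta\cdot s_v\gamma$. Take a positive module $T$ of dimension vector $\gamma$. Then $\dim\Ext^1(T,\C_v)\ge m$. By the long exact sequence, replacing $T$ by an extension $E$ as above lowers this dimension by at most one. So we can form $m$ successive nonsplit extensions. The result is a positive module of dimension vector $s_v\gamma$, a contradiction.
\end{proof}

\subsection{A counterexample}

Without minimality, the vertex loci can have the singularities of the zero fiber of any quiver moment map.

\begin{proposition}\label{prop:universal}
Let $Q'$ be a quiver and $\ud'\ne0$ a dimension vector. Let $\Lambda$ be the scheme of $\Pi^0(Q')$-module structures on a graded space of dimension vector $\ud'$. There is a locus $\BN^k_{\C_v}$, for some quiver and generic $\theta$, with the following property. A principal $\mathrm{GL}_{\ud}$-bundle over it is isomorphic to an open subscheme of $\Lambda\times\C^{2m^2}$ that surjects onto $\Lambda$, where $m=\sum_wd'_w$.
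\end{proposition}

\begin{proof}
Form $Q$ by adding to $Q'$ a vertex $v$ and one arrow $a_w:w\to v$ for each $w\in Q'_0$. Take $\ud=\ud'+m\delta_v$, $\uf=m\delta_v$ and $k=m$. Choose a generic $\theta$ with $\theta_w>0$ for $w\in Q_0'$ and $\theta_v+\theta\cdot\ud'<0$. For $0\ne\beta\le\ud$, we then have $\theta\cdot\beta<0$ if and only if $\beta_v>0$.

The equations of $\BN^m_{\C_v}$ say that all arrows leaving $v$ vanish. The relations at $v$ and $\infty$ then hold automatically, and the other relations are those of $\Lambda$. The remaining data are two $m\times m$ matrices, $a:\bigoplus_{w\in Q_0'}D_w\to D_v$ and $i_v:\C^m\to D_v$. So the frame bundle of $\CD$ over $\BN^m_{\C_v}$ is the stable locus in $\Lambda\times\C^{2m^2}$.

Suppose that $a$ and $i_v$ are invertible. Then every nonzero submodule is nonzero at $v$, and every quotient module is zero at $v$. So the representation is stable, whatever the point of $\Lambda$.
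\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
In Proposition \ref{prop:universal}, take $Q'=A_2$ and $\ud'=(1,2)$, so that $m=3$. Then
\[
\Lambda=\{(x,y)\in\C^2\times\C^2\mid x_ry_s=0\text{ for all }r,s\}
\]
consists of two planes meeting at one point. It is reducible and not Cohen--Macaulay, and so the same holds for $\BN^3_{\C_v}$. This locus has dimension $2+18-14=6$. On the other hand, $\dim\nak=12$ and $\chi(\C_v)=0$, so its expected dimension is $12-9=3$.
\end{proof}

\end{document}
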